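\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alt}{\operatorname{Alt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{How Many Pairwise Split Links Fit in a Box?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman \cite{Fr2} proved that a cube holds at most exponentially many non-split links, if the components of each link stay a fixed distance apart and the links lie in disjoint balls. Earlier \cite{Fr1} he had raised the possibility that packing problems of this kind have answers which are infinite, or finite but unbounded. We show that from dimension four on both possibilities occur, for one and the same link. What decides between them is how many copies are required to be split at a time. If every two are split, infinitely many copies fit. If every three are split, or every $k$ for $k$ up to about the square root of the available volume, then any finite number fit but infinitely many do not. Once $k$ reaches the order of the volume, the exponential bound returns. For a homotopical version of the problem, the answer is finite but unbounded already in dimension three.
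\end{abstract}

\maketitle

\section{Splitting Links}

We work smoothly, inside the unit cube $I^d\subset\R^d$, $d\geq3$. In this note a \emph{knot} is a closed, connected, orientable submanifold of codimension two, and a \emph{link} $A\cup B$ consists of a circle $A$ and a disjoint knot $B$. The link is \emph{essential} if $A$ is not null-homotopic in the complement of $B$. When $d\geq4$ homotopic circles are isotopic, so the essential links are exactly the non-split ones, called true links in \cite{Fr2}.

An \emph{$\epsilon$-packing} is a finite or countable family of pairwise disjoint essential links $L_i=A_i\cup B_i$ in $I^d$ with $\operatorname{dist}(A_i,B_i)\geq\epsilon$ for every $i$. It is \emph{$k$-split} if any $k$ or fewer of its links can be enclosed in disjoint balls, one link to a ball. The balls may depend on the links chosen, and may meet the others.

\begin{theorem}\label{main}
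For each $d\geq4$ there are constants $c,C>0$ and a link $L=A\cup B$ in $\R^d$, with $B$ a sphere if $d\geq5$, such that the following hold for all $0<\epsilon<c$.
\begin{enumerate}
\item There is an infinite $2$-split $\epsilon$-packing by copies of $L$.
\item If $k\leq c\epsilon^{-d/2}$, then for every finite $N$ there is a $k$-split $\epsilon$-packing by $N$ copies of $L$.
\item Every $3$-split $\epsilon$-packing is finite.
\item If $k\geq C\epsilon^{-d}$, every $k$-split $\epsilon$-packing has fewer than $e^{C\epsilon^{-d}}$ members.
\end{enumerate}
In \textup{(3)} and \textup{(4)} the link types are arbitrary, and $d=3$ is allowed.
\end{theorem}

Freedman \cite{Fr1} lists four behaviors that a link packing problem might show: countably infinite, finite but unbounded, exponential or more, and polynomial. The last occurs when all components keep their distance from one another. For classical links in disjoint balls the behavior is exponential, by the upper bounds of \cite{Fr1,MP,Fr2} and the construction of Manin and Portnoy \cite{MP}. Theorem~\ref{main} supplies the first two behaviors. It also shows that the hypothesis of disjoint balls cannot be checked a few links at a time. This is in contrast with the linking number argument of \cite{Fr1}, which works in every dimension and only ever compares two links.

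Parts (1) and (2) rest on constructions in free products of alternating groups. Parts (3) and (4) begin with Freedman's coloring argument, and (3) continues with the theory of limit groups over free products due to Jaligot and Sela \cite{JS}. We do not know where between $\epsilon^{-d/2}$ and $\epsilon^{-d}$ the count becomes bounded.

We first describe $L$. Thompson's group $V$ is finitely presented and simple \cite{CFP}, and it is acyclic \cite{SW}. So $\Gamma=V\times\Z$ is finitely presented, has $H_1(\Gamma)=\Z$ and $H_2(\Gamma)=0$, and is normally generated by $(v,1)$ for any nontrivial $v\in V$. A group with these four properties is the group of a knotted $(d-2)$-sphere in $\R^d$ when $d\geq5$ \cite{Ke}, and of a closed, connected, orientable surface in $\R^4$ \cite{Si}. Let $B$ be such a knot. Embed each alternating group $\Alt(m)$ in $V$ by letting it permute $m$ disjoint standard dyadic intervals which do not cover $[0,1)$. All $3$-cycles, for all $m$, then lie in one conjugacy class of $V$. Let $A$ be a circle representing this class.

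Given groups $P_1,P_2,\dots$ and a finite set $J$ of indices, write $P_J$ for the free product of the $P_j$ with $j\in J$. Write $\rho_J$ for the homomorphism which deletes all letters with index outside $J$, and put $[n]=\{1,\dots,n\}$. The next lemma reduces (1) and (2) to algebra.

\begin{lemma}\label{realize}
For $d\geq4$ there is $c_0>0$ with the following property. Let $F$ be a free group of rank $r$, where $1\leq r\leq c_0\epsilon^{-d}$, and let $P_1,P_2,\dots$ be a finite or infinite sequence of alternating groups. Suppose given homomorphisms $\Phi_n\colon F\to P_{[n]}$ with $\rho_{[n-1]}\Phi_n=\Phi_{n-1}$, and elements $a_i\in F$, such that $\rho_J\Phi_n(a_i)$ is a $3$-cycle in $P_i$ whenever $i\in J\subset[n]$ and $|J|\leq k$. Then there is a $k$-split $\epsilon$-packing with one copy of $L$ for each index.
\end{lemma}

\begin{proof}
Let $\Omega$ be the open cube, and let $W$ be the $1$-skeleton of a cubical grid of mesh $10\epsilon$ in the middle of $\Omega$. Fix a compact regular neighborhood $T\subset\Omega$ of $W$ containing all points within $2\epsilon$ of $W$. For suitable $c_0$ the group $\pi_1(W)$ maps onto $F$, so we may assume $F=\pi_1(W)$.

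We place copies $B_1,B_2,\dots$ of $B$ in $\Omega\setminus T$ one at a time, and never move a copy once it is placed. At stage $n$ the knots $B_1,\dots,B_n$ will lie in disjoint balls, which may change with $n$ and may meet $W$ away from its base point. These balls identify the fundamental group of the complement of the knots with $\Gamma*\dots*\Gamma\supset P_{[n]}$, and we require that the inclusion of $W$ induce $\Phi_n$.

Given stage $n-1$, put $B_n$ in a small ball disjoint from $T$ and from the other balls. Reroute the edges of $W$ outside a maximal tree to get an embedded graph $W'$ which induces $\Phi_n$. Since $\rho_{[n-1]}\Phi_n=\Phi_{n-1}$, the graphs $W'$ and $W$ are homotopic, relative to the tree, in $\Omega\setminus(B_1\cup\dots\cup B_{n-1})$. As $d\geq4$, a compactly supported ambient isotopy of this manifold carries $W'$ to $W$. Let it carry $B_n$ and the balls along. Now $W$ induces $\Phi_n$. Finally push $B_n$ out of $T$, again carrying the balls along, by an isotopy which fixes $W$ and is supported so close to $T$ that it fixes the earlier knots.

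Choose pairwise disjoint circles $A_i$ within $\epsilon$ of $W$, with $A_i$ representing $a_i$ in $T$. Then $\operatorname{dist}(A_i,B_i)\geq\epsilon$. Let $J\subset[n]$ have at most $k$ elements. In the complement of $\bigcup_{j\in J}B_j$, each $A_i$ with $i\in J$ is homotopic to a copy of $A$ inside the stage $n$ ball around $B_i$. Because $d\geq4$, these homotopies can be realized by a single ambient isotopy of that complement. So the links $A_i\cup B_i$, $i\in J$, are copies of $L$ lying in disjoint balls.
\end{proof}

One more piece of notation will be used in both constructions. Let $K_J$ be the normal subgroup of $P_J$ consisting of the \emph{Brunnian} words, those killed by $\rho_I$ for every proper subset $I$ of $J$. Such a word is killed by $\rho_I$ whenever $I$ does not contain $J$.

\section{Splitting Pairs}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We use a group of B.~H.~Neumann \cite{Ne}. For $i\geq1$ let $P_i=\Alt(2i+3)$, generated by $\alpha_i=(1\,2\,\cdots\,2i{+}3)$ and $\beta_i=(1\,2\,3)$. Let $Q$ be the subgroup of $\prod_iP_i$ generated by $\alpha=(\alpha_i)$ and $\beta=(\beta_i)$. Then $Q$ contains every $P_i$. Indeed, the commutator of $\beta$ with $\alpha^{2i+1}\beta\alpha^{-2i-1}$ is nontrivial in coordinate $i$ and trivial in all later coordinates. If $Q$ contains $P_1,\dots,P_{i-1}$, it follows that $Q\cap P_i$ is a nontrivial normal subgroup of the simple group $P_i$.

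Let $Q_{\leq n}$ and $Q_{>n}$ be the projections of $Q$ to the indicated coordinates. Each is generated by two elements, and
\[
Q_{\leq n}=Q_{\leq n-1}\times P_n,\qquad Q_{>n}=P_{n+1}\times Q_{>n+1}.
\]
Put
\[
X_n=Q_{\leq n-1}*P_n*Q_{>n},\qquad Y_n=Q_{\leq n}*Q_{>n}.
\]
Each $X_n$ is generated by six elements. Making two adjacent free factors commute gives surjections
\[
X_1\longrightarrow Y_1\longleftarrow X_2\longrightarrow Y_2\longleftarrow X_3\longrightarrow\cdots.
\]

Let $F$ be free of rank $12$. We construct surjections $\tau_n\colon F\to X_n$ such that $\tau_n$ and $\tau_{n+1}$ agree in $Y_n$, and such that each $\tau_n$ kills half of some basis of $F$. There is clearly such a $\tau_1$. The inductive step is the usual exchange of generators by Nielsen moves. Suppose $\tau_n$ kills the second half of the basis $x_1,\dots,x_6,y_1,\dots,y_6$, and let $g_1,\dots,g_6$ generate $X_{n+1}$. The images of the $x$'s generate $Y_n$. Multiplying each $y_s$ by a word in the $x$'s, we arrange that $y_s$ and $g_s$ have the same image in $Y_n$. Now the images of the $y$'s generate $Y_n$. Multiplying each $x_s$ by a word in the $y$'s, we arrange that $x_s$ dies in $Y_n$. On the resulting basis set $\tau_{n+1}(x_s)=1$ and $\tau_{n+1}(y_s)=g_s$.

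Suppose $i<j$ and $i\leq n\leq j$. Each of the three free factors of $X_n$ has at most one of $i,j$ among its coordinates. Project it to that coordinate, or kill it if it has neither. This defines a homomorphism $X_n\to P_i*P_j$. When $i\leq n<j$, the homomorphisms so defined on $X_n$ and $X_{n+1}$ factor through one and the same homomorphism $Y_n\to P_i*P_j$. Hence the composition
\[
\psi_{ij}\colon F\xrightarrow{\ \tau_n\ }X_n\longrightarrow P_i*P_j
\]
is the same for all $n$ from $i$ to $j$. Likewise projection to coordinate $i$ gives $\psi_i\colon F\to P_i$, the same for all $n$. The two projections of $\psi_{ij}$ are $\psi_i$ and $\psi_j$.

Choose $a_n\in F$ so that $\tau_n(a_n)$ is a $3$-cycle in the middle factor $P_n$. Computing $\psi_{ij}$ with $n=i$ shows that $\psi_{ij}(a_i)$ is a $3$-cycle in $P_i$. Computing it with $n=j$ shows that $\psi_{ij}(a_j)$ is a $3$-cycle in $P_j$.

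It remains to combine the $\psi_{ij}$. Fix a basis of $F$. For $x$ in this basis, the word $\kappa_{in}(x)=(\psi_i(x)\psi_n(x))^{-1}\psi_{in}(x)$ lies in $K_{\{i,n\}}$. Starting from the trivial homomorphism $\Phi_0$, define
\[
\Phi_n(x)=\Phi_{n-1}(x)\,\psi_n(x)\prod_{i<n}\kappa_{in}(x).
\]
Then $\rho_{[n-1]}\Phi_n=\Phi_{n-1}$, and by induction $\rho_{\{i\}}\Phi_n=\psi_i$ and $\rho_{\{i,j\}}\Phi_n=\psi_{ij}$ for indices at most $n$. Apply Lemma~\ref{realize} with $k=2$.
\end{proof}

\section{Splitting Larger Sets}

Fix $N$ and an odd number $m>2^N+3$. Let $P_1,\dots,P_N$ be copies of $\Alt(m)$, let $p_i\in P_i$ be an $m$-cycle, and let $G=P_{[N]}$. For $0\leq k\leq N$, let $\Pi_k$ be the image of $G$ in $\prod_{|J|\leq k}P_J$. Thus $\Pi_1$ is the direct product of the $P_i$ and $\Pi_N$ is their free product. The point of this section is that the number of generators of $\Pi_k$ does not grow with $N$. For $k=1$ this follows from work of P.~Hall \cite{Ha}.

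\begin{lemma}\label{rank}
There is a subgroup of $G$ with at most $5k^2$ generators which maps onto $\Pi_k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We may assume $N\geq k$. By Lemma~\ref{rank} there are a free group $F$ of rank $5k^2$ and a homomorphism $\Phi\colon F\to G$ which is onto $\Pi_k$. Choose $a_i\in F$ with the same image in $\Pi_k$ as a $3$-cycle of $P_i$. Apply Lemma~\ref{realize} with $\Phi_n=\rho_{[n]}\Phi$.
\end{proof}

The proof of Lemma~\ref{rank} uses three elementary facts.

\smallskip
(A) \emph{Brunnian words can be assembled.} Suppose a word $\kappa_J\in K_J$ is given for each $k$-element set $J$, and let $\kappa$ be their product in any order. Then $\rho_J(\kappa)=\kappa_J$ for each $J$, and $\kappa$ dies in $\Pi_{k-1}$. It follows that the kernel of $\Pi_k\to\Pi_{k-1}$ is $\prod_{|J|=k}K_J$.

\smallskip
(B) \emph{Perfect subgroups survive intersections.} If $f$ is a homomorphism, $M$ and $M'$ are normal subgroups of its domain, and $f(M)$ and $f(M')$ both contain a perfect group $P$, then so does $f(M\cap M')$. This is because $[M,M']\subset M\cap M'$.

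\smallskip
(C) \emph{The group $K_J$ is generated by iterated commutators of letters which involve every index in $J$.} Here a letter is an element of some $P_j$, and counts as a commutator of length one. This is well known (compare \cite{Wu}), and the proof is short. For $S\subset J$, let $C_S\subset P_J$ be generated by the iterated commutators of letters involving every index in $S$. It is normal, $C_\varnothing=P_J$, and $C_J\subset K_J$. Deleting the index $i$ kills the commutators which involve $i$ and fixes the rest, so $g\equiv\rho_{J\setminus\{i\}}(g)$ modulo $C_{S\cup\{i\}}$ for $g\in C_S$. Hence $K_J\cap C_S\subset C_{S\cup\{i\}}$, and $K_J=C_J$ by induction.

\begin{lemma}\label{weight}
There are $w_1,\dots,w_N\in G$ such that, for every $J$, the group $P_J$ is normally generated by $\rho_J(w_1),\dots,\rho_J(w_{|J|})$.
\end{lemma}

\begin{proof}
Suppose $w_1,\dots,w_{s-1}$ have been chosen, and let $|J|=s$. Let $R$ be the quotient of $P_J$ by the normal closure of their images. It is perfect. By induction, $R$ is normally generated by the image of any one $P_j$, $j\in J$. The iterated commutator subgroup of the normal closures of these $s$ factors therefore maps onto $R$, and it lies in $K_J$. So some $\kappa_J\in K_J$ has the same image in $R$ as one of the $p_j$. Since $P_j$ is simple, $\kappa_J$ normally generates $R$. Assemble the $\kappa_J$ to get $w_s$.
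\end{proof}

\begin{proof}[Proof of Lemma \ref{rank}]
The group $\Pi_0$ is trivial. Suppose $H_0\subset G$ maps onto $\Pi_{k-1}$. It is enough to show that adjoining $5k$ elements gives a subgroup which maps onto $\Pi_k$. Throughout the proof, $I$ and $J$ denote $k$-element sets.

\smallskip
\emph{Step 1: mapping onto each $P_J$.} By hypothesis $P_J=\rho_J(H_0)K_J$. Since $P_J$ has $2k$ generators, it is generated by $\rho_J(H_0)$ and $2k$ elements of $K_J$. Assemble these, over all $J$, into $y_1,\dots,y_{2k}$. Any subgroup of $G$ containing $H_0$ and the $y$'s maps onto each $P_J$, and so its normal subgroups have normal images in each $P_J$.

\smallskip
\emph{Step 2: isolating an index, up to Brunnian error.} For each $J$ and each $s\leq k$, choose $v_{J,s}\in H_0$ with the same image in $\Pi_{k-1}$ as $\rho_{[N]\setminus J}(w_s)$. Then $\rho_J(v_{J,s})\in K_J$. Assemble these words, over all $J$, into $t_s$. Let $H_1$ be generated by $H_0$, the $y$'s and $t_1,\dots,t_k$. The element $t_s^{-1}v_{J,s}$ lies in $H_1\cap\ker\rho_J$, and for every $I$,
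\[
\rho_I(t_s^{-1}v_{J,s})\equiv\rho_{I\setminus J}(w_s)\pmod{K_I}.
\]
By Lemma~\ref{weight}, the image of $H_1\cap\ker\rho_J$ in $P_I/K_I$ contains the image of $P_i$ for each $i\in I\setminus J$. Fix $i\in I$ and apply (B) to the sets $J$ which omit $i$. We obtain $e_{I,i}\in H_1$ such that
\[
\rho_J(e_{I,i})=1\quad\text{whenever } i\notin J,\qquad p_i\,\rho_I(e_{I,i})^{-1}\in K_I.
\]

\smallskip
\emph{Step 3: removing the error.} Label the sets $I$ by distinct integers $n_I$ with $0<n_I<m$. If $i$ is the $s$th element of $I$, put $\kappa_{I,s}=p_i\,\rho_I(e_{I,i})^{-1}$. For each $s\leq k$, assemble the words $\kappa_{I,s}$ into $z_s$, and assemble their powers $\kappa_{I,s}^{n_I}$ into $z_s'$. Let $H$ be generated by $H_1$ and these $2k$ elements. We have now adjoined $5k$ elements in all.

Let $i$ be the $s$th element of $I$, let $J$ omit $i$, and consider
\[
g=z_s'\,z_s^{-n_I}\,(z_se_{I,i})^{n_I-n_J}\in H.
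\]
We have
\[
\rho_J(g)=\kappa_{J,s}^{n_J}\,\kappa_{J,s}^{-n_I}\,\kappa_{J,s}^{n_I-n_J}=1,
\qquad
\rho_I(g)=p_i^{n_I-n_J}\neq1.
\]
Since $P_i$ is simple, the normal subgroup $\rho_I(H\cap\ker\rho_J)$ contains $P_i$. By (B), the normal subgroup
\[
M_i=H\cap\bigcap_{J\not\ni i}\ker\rho_J
\]
of $H$ satisfies $\rho_I(M_i)\supset P_i$ for every $I$ containing $i$.

\smallskip
\emph{Step 4: conclusion.} Take one of the commutators $\kappa$ which generate $K_I$ according to (C). Replace each of its letters from $P_i$ by a $\rho_I$-preimage in $M_i$. The result $h$ lies in $\bigcap_{i\in I}M_i$, and $\rho_I(h)=\kappa$. Every $J\neq I$ omits some $i\in I$, so $\rho_J(h)=1=\rho_J(\kappa)$. Thus $h$ and $\kappa$ have the same image in $\Pi_k$. By (A), the image of $H$ contains the kernel of $\Pi_k\to\Pi_{k-1}$. As $H$ also maps onto $\Pi_{k-1}$, it maps onto $\Pi_k$.
\end{proof}

\section{Bounding Packings}

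We begin with the coloring of \cite{Fr1,Fr2}. Divide $I^d$ into $v=O(\epsilon^{-d})$ closed cubes of diameter less than $\epsilon$. Given an $\epsilon$-packing, let $U_i$ be the union of the cubes which meet $A_i$. It is connected and disjoint from $B_i$, and its fundamental group is generated by $r=O(\epsilon^{-d})$ elements. There are at most $2^v$ possibilities for $U_i$.

Consider links which share the same set $U$. Let $F$ be a free group of rank $r$ mapping onto $\pi_1(U)$, and let $a_i\in F$ represent $A_i$. Put $G_j=\pi_1(\R^d\setminus B_j)$. The inclusion of $U$ gives $\phi_j\colon F\to G_j$, with $\phi_j(a_j)\neq1$. If the links indexed by $J$ lie in disjoint balls, it also gives
\[
\phi_J\colon F\longrightarrow\pi_1\Big(\R^d\setminus\bigcup_{j\in J}B_j\Big)=\mathop{*}_{j\in J}G_j,
\]
whose projection to $G_j$ is $\phi_j$. For $j\in J$, the element $\phi_J(a_j)$ is conjugate to a nontrivial element of $G_j$.

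\begin{proof}[Proof of Theorem \ref{main}(4)]
By Kurosh's subgroup theorem, $\phi_J(F)$ is a free product of at least $|J|$ nontrivial groups. By Grushko's theorem, $|J|\leq r$. So if $k>r$, at most $r$ links share any one $U$, and the packing has at most $r2^v$ members.
\end{proof}

For (3) we recall what we need from \cite{JS}. Let $h_n$ be a sequence of homomorphisms from $F$ to free products of two nontrivial groups, which may depend on $n$. Suppose that for each $w\in F$, each of the statements ``$h_n(w)=1$'' and ``$h_n(w)$ is conjugate into a factor'' is eventually true or eventually false. The quotient $\Lambda$ of $F$ by the elements which are eventually killed is a \emph{limit group over free products}. The images of the elements which are eventually conjugate into a factor are called \emph{elliptic}.

After passing to a subsequence, \cite[Theorem 18]{JS} provides a finite strict resolution
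\[
\Lambda=\Lambda_1\longrightarrow\Lambda_2\longrightarrow\cdots\longrightarrow\Lambda_s
\]
by limit groups over free products. We use the following features of this resolution.
\begin{enumerate}
\item[(a)] The group $\Lambda_s$ is a free product of a free group and of subgroups consisting of elliptic elements.
\item[(b)] For $i<s$, the free decomposition of $\Lambda_i$ and the JSJ decompositions of its factors \cite[Theorem 11]{JS} present $\Lambda_i$ as a finite graph of groups. The edge groups are finitely generated and virtually abelian. Some vertex groups are finitely generated virtually abelian groups or $2$-orbifold groups, and we call the others rigid.
\item[(c)] The group $\Lambda_{i+1}$ is obtained by shortening the homomorphisms which define $\Lambda_i$, and shortening changes them on a rigid vertex group only by conjugation. So a rigid vertex group embeds in $\Lambda_{i+1}$, and its non-elliptic elements remain non-elliptic.
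\end{enumerate}

\begin{lemma}\label{fp}
If $\Lambda$ has no nontrivial elliptic element, it is finitely presented.
\end{lemma}

\begin{proof}
We show, by downward induction on $i$, that every finitely generated subgroup $M\subset\Lambda_i$ without nontrivial elliptic elements is finitely presented. For $i=s$, the group $M$ is free by (a) and Kurosh's theorem. For $i<s$, let $M$ act on the Bass--Serre tree given by (b). This presents $M$ as a finite graph of groups, whose vertex and edge groups lie in conjugates of those of $\Lambda_i$. The edge groups are finitely generated, and hence so are the vertex groups. A vertex group lying in a virtually abelian group or a $2$-orbifold group is then finitely presented. One lying in a rigid group is finitely presented by (c) and induction. So $M$ is finitely presented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose a $3$-split packing is infinite, and pass to infinitely many links which share one $U$. For $j<l$ we have $\phi_{jl}\colon F\to G_j*G_l$. If $i$ is a third index, then $A_i$ lies in a ball disjoint from $B_j\cup B_l$, so
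\begin{equation}\label{third}
\phi_{jl}(a_i)=1\qquad\text{for } i\notin\{j,l\}.
\end{equation}
This is the only place where triples are used.

For each $w\in F$, color the pairs $j<l$ with four colors, according as $\phi_{jl}(w)$ is trivial, is conjugate to a nontrivial element of $G_j$, is conjugate to a nontrivial element of $G_l$, or is none of these. By Ramsey's theorem and a diagonal argument, we may pass to a subsequence of the links so that, for every $w$, the color is constant once $j$ is large.

The eventual color is never the second. If it were, projecting to the two factors would give $\phi_j(w)\neq1$ for all large $j$ and $\phi_l(w)=1$ for all large $l$. The third color is excluded in the same way. Hence the limit group $\Lambda$ of the sequence $h_n=\phi_{n,n+1}$ has no nontrivial elliptic element.

By Lemma~\ref{fp}, the kernel of $F\to\Lambda$ is the normal closure of a finite set. So $h_n$ kills the whole kernel when $n$ is large. By \eqref{third}, the kernel contains every $a_i$. In particular $h_n(a_n)=1$ for large $n$, contradicting $\phi_n(a_n)\neq1$.
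\end{proof}

\section{Splitting Classical Links}

Lemma~\ref{realize} is not available when $d=3$, since homotopy no longer implies isotopy and knot groups are torsion-free. The finite but unbounded behavior persists if we ask only for homotopy. Call a packing \emph{diagonal} if $A_i$ is null-homotopic in the complement of $B_j$ whenever $i\neq j$. This is the nonabelian form of the condition $\operatorname{lk}(A_i,B_j)=\delta_{ij}$, under which \cite{Fr1} proves an exponential bound. Every $2$-split packing is diagonal.

\begin{theorem}\label{classical}
For all small $\epsilon$ there are diagonal $\epsilon$-packings in $I^3$ of every finite size. For no $\epsilon>0$ is there an infinite one.
\end{theorem}

In particular, the dimension in Theorem~\ref{main}(1) cannot be lowered. We have not been able to decide whether the size of a $2$-split $\epsilon$-packing in $I^3$ is bounded in terms of $\epsilon$.

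\begin{proof}
The trefoil group contains a free group $\langle x,y\rangle$ of rank two. Let $F=\langle x,y,z\rangle$ be free, and for $1\leq j\leq N$ let $\phi_j\colon F\to\langle x,y\rangle$ fix $x$ and $y$ and send $z$ to $x^j$. For $i\neq j$, the normal subgroup $\phi_i(\ker\phi_j)$ contains $x^{i-j}\neq1$. Two nontrivial normal subgroups of a nonabelian free group never commute. Taking iterated commutators, we find $a_i\in F$ which is killed by every $\phi_j$ except $\phi_i$.

Place trefoils $B_1,\dots,B_N$ in disjoint balls in the cube. In their complement embed a wedge of three circles representing the words $\phi_1(g)\cdots\phi_N(g)$ for $g=x,y,z$, where $\phi_j(g)$ is read in the group of $B_j$. This wedge can be moved to a fixed planar wedge $W$ by ambient isotopies, which carry the trefoils along, and by small crossing changes of the wedge with itself, made away from the trefoils. Afterward $W$ induces $\phi_j$ in the complement of $B_j$. Push the trefoils out of a fixed regular neighborhood of $W$, and take for the $A_i$ disjoint circles close to $W$ representing the $a_i$. This is a diagonal $\epsilon$-packing, with $\epsilon$ independent of $N$.

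Conversely, Groves, Hull and Liang \cite{GHL} proved that the family of $3$-manifold groups is equationally noetherian. That is, every subset $S$ of a finitely generated free group has a finite subset $S_0$ such that any homomorphism to a $3$-manifold group which kills $S_0$ kills $S$. Given an infinite diagonal packing, pass to infinitely many links sharing one $U$, and take $S=\{a_i\}$. Choose $j$ larger than all the indices used in $S_0$. Then $\phi_j$ kills $S_0$ but not $a_j$, a contradiction.
\end{proof}

\end{document}
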